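# Splitting and canonical forms of multidimensional averaged Poisson brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maltsev proved that a multidimensional Whitham-averaged Poisson bracket splits into a canonical bracket and a bracket of hydrodynamic type under three hypotheses: its annihilators have physical form, and its annihilator part is both simple and nondegenerate. We give a necessary and sufficient condition for splitting that needs none of these hypotheses. For nondegenerate brackets the condition depends only on the transversal bracket. When the annihilators have physical form, we show that simplicity is necessary and find the optimal nondegeneracy condition. We also classify all nondegenerate brackets with such annihilators, simple or not, by explicit canonical forms built from commuting matrices. Finally, we show that simplicity is automatic when the original fields take values in $\mathbb R^n$.

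## 1. Introduction

### 1.1. Setting

Let $x\in\mathbb R^d$ and let $D_p$ be the total derivative in $x^p$. A subscript $p$ on a field or a test function denotes this derivative. Repeated indices are summed.

Consider fields $S^1,\dots,S^m$ (the phases) and $U^1,\dots,U^{m+s}$. Put $k^\alpha_p=S^\alpha_p$ and $\partial^p_\alpha=\partial/\partial k^\alpha_p$. A *phase bracket* is a Poisson bracket of the form

$$
\begin{gathered}
\{S^\alpha(x),S^\beta(y)\}=0,\qquad \{S^\alpha(x),U^\mu(y)\}=\omega^{\alpha\mu}\,\delta(x-y),\\
\{U^\mu(x),U^\nu(y)\}=G^{\mu\nu,p}\,\delta_{x^p}(x-y)+\big(C^{\mu\nu,p}_\lambda U^\lambda_p+\Gamma^{\mu\nu,pq}_\alpha S^\alpha_{pq}\big)\delta(x-y),
\end{gathered}
$$

whose coefficients are smooth functions of $(k,U)$, with $\operatorname{rank}\omega=m$. The averaged brackets of [1–3] have this form.

Everything below is local near a base point $(k_0,U_0)$, and we write $z=k-k_0$. As in [1], an *equivalence* is an invertible change $U'=U'(k,U)$ that keeps $S$.

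By [1, §2] there are *adapted coordinates* $(Q_1,\dots,Q_m,N^1,\dots,N^s)$, in which

$$\{S^\alpha(x),Q_\beta(y)\}=\delta^\alpha_\beta\,\delta(x-y),\qquad \{S,N\}=0 .$$

In such coordinates no coefficient depends on $Q$. They are unique up to changes $Q'=Q-f(k,N)$, $N'=N'(k,N)$. The *transversal bracket* $\{N,N\}$ is given by an $s\times s$ matrix operator

$$\pi=g^pD_p+b^p_lN^l_p+M^{pq}_\alpha S^\alpha_{pq},$$

with symmetric matrices $g^p$. We say that a phase bracket:

- **splits** if there are adapted coordinates in which $\{Q,Q\}=\{Q,N\}=0$ and $\pi$ does not depend on $S$. This is the pseudo-canonical form of [1], and $\pi$ is then a Dubrovin–Novikov bracket.
- is **physical** if $N$ can be chosen so that every $\int N^l\,dx$ is a Casimir (annihilator) of the whole bracket.
- is **simple** if it is physical and the $g^p$ are constant for such a choice of $N$.
- is **nondegenerate** if $\det(\xi_pg^p)\ne0$ at the base point for some $\xi$. After a rotation of $x$ we then assume $\det g^1\neq0$.
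- is **jointly nondegenerate** if $\bigcap_p\ker g^p=0$ at the base point.

The last condition is strictly weaker than nondegeneracy. For example, the bracket $\{\rho(x),\mu^p(y)\}=\delta_{x^p}(x-y)$ of linear acoustics is jointly nondegenerate, but $\xi_pg^p$ has rank at most $2$ while $s=d+1$.

### 1.2. Previous results

The question is a field-theoretic analogue of Weinstein's splitting theorem [6]; see [4] for a survey of the subject. The strongest results we know are Maltsev's [1].

- **(M1)** [1, Theorem 2.1] If $s=0$, a change $Q\mapsto Q+q(k)$ gives $\{Q,Q\}=0$.
- **(M2)** [1, Theorem 3.1] Suppose the original bracket has annihilators of physical form, so that the averaged bracket is physical. If the averaged bracket is simple and some $g^p$ is invertible, then it splits.
- **(M3)** [1, §3] There is an explicit phase bracket with $d=s=2$, $m=1$ that does not split.

We use (M1), but not (M2).

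### 1.3. New results

**Theorem 1.** *A phase bracket splits if and only if there are functions $J_\alpha(k,U)$ such that the Hamiltonian vector field of $\int J_\alpha\,dx$ is the phase shift $\partial/\partial S^\alpha$, for $\alpha=1,\dots,m$.*

Splitting is thus equivalent to a linear system for the "wave actions" $J_\alpha$. Under nondegeneracy assumptions it can be read off from $\pi$.

**Theorem 2.**

*(a) A nondegenerate phase bracket splits if and only if $N$ can be chosen so that $\pi$ does not depend on $S$.*

*(b) A physical bracket that splits is simple. Conversely, a simple, jointly nondegenerate bracket splits, with the same constant matrices $g^p$.*

Part (a) assumes nothing about Casimirs, and it allows Dubrovin–Novikov factors that cannot be made constant. Each of (a) and (b) contains (M2).

Next we drop simplicity. Let $i,j$ run over $2,\dots,d$. Call a tuple $(\eta,B^i,L^i_\alpha)$ of constant real $s\times s$ matrices *admissible* if:

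1. $\eta$ is invertible, and $\eta$, $B^i\eta$, $L^i_\alpha\eta$ are symmetric;
2. for every $\xi\in\mathbb R^{d-1}$ the matrices $\xi_iB^i,\ \xi_iL^i_1,\dots,\xi_iL^i_m$ commute pairwise.

Define matrix-valued 1-forms $\theta^i$ and matrix polynomials $g^p(k)$ by

$$
\theta^i=I\,dx^i-B^i\,dx^1+z^\alpha_pL^i_\alpha\,dx^p,\qquad
g^p\,dx^1\wedge\dots\wedge dx^d=dx^p\wedge\theta^2\wedge\dots\wedge\theta^d\,\eta. \tag{1}
$$

**Theorem 3.** *For every admissible tuple, the formulas*

$$
\begin{gathered}
\{S^\alpha(x),Q_\beta(y)\}=\delta^\alpha_\beta\,\delta(x-y),\qquad \{S,S\}=\{S,N\}=\{Q,Q\}=0,\\
\{Q_\alpha(x),N(y)\}=(\partial^p_\alpha g^1)(g^1)^{-1}N(x)\,\delta_{x^p}(x-y),\qquad \pi=g^pD_p
\end{gathered}\tag{2}
$$

*define a physical phase bracket near $k=k_0$. Every physical bracket with $\det g^1\ne0$ is equivalent to one of these.*

*Two tuples give equivalent brackets if and only if they are related by*
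$$(\eta,B^i,L^i_\alpha)\mapsto(C\eta C^T,\,CB^iC^{-1},\,CL^i_\alpha C^{-1}),\qquad C\in GL_s(\mathbb R).$$
*The bracket (2) splits if and only if all $L^i_\alpha$ vanish.*

Thus (M2) is the case $L=0$. The example (M3) is the case

$$d=2,\quad m=1,\quad k_0=0,\quad \eta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad B^2=0,\quad L^2_1=\begin{pmatrix}0&1\\0&0\end{pmatrix}. \tag{3}$$

For $s=1$ every tuple with $\eta\neq0$ is admissible, so for $d\ge2$ splitting can already fail with one transversal field.

The last theorem concerns the averaging itself.

**Theorem 4.** *As in [1], let a local Poisson bracket with annihilators of physical form $\int c^l\,dx$ be averaged over a complete Hamiltonian family of $m$-phase solutions $\Phi$ equipped with a minimal set of commuting integrals. Suppose the fields take values in an open set $\mathcal O\subset\mathbb R^n$, and that the coefficients of the bracket and the $c^l$ are smooth on all jets over $\mathcal O$.*

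*If $\Phi:\mathbb T^m\to\mathcal O$ is null-homotopic, which always holds for $\mathcal O=\mathbb R^n$, then the averaged bracket is simple. Hence it splits whenever it is jointly nondegenerate.*

Section 7 gives examples showing that the hypotheses of Theorems 2 and 4 are needed.

## 2. The structure equations

We work in the formal calculus of variations. Test functions in a differential identity may be arbitrary smooth functions, and we may compare the coefficients of their derivatives. An expression is *$N$-free* if it involves neither $N$ nor its derivatives. We write:

- $\ell_Y$ for the Fréchet derivative of $Y$ with respect to $N$;
- $\delta_u$ for the variation of $S$ in the direction $u$;
- $e_\alpha$ for the constant test function with components $\delta^\beta_\alpha$.

Fix adapted coordinates. Let $Q[u]=\int u^\alpha Q_\alpha\,dx$ and $X_u=\{\,\cdot\,,Q[u]\}$. Then $X_uS=u$ and

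$$
Z_u:=X_uN=A^p_\alpha u^\alpha_p+V_\alpha u^\alpha,\qquad
F(u,v):=\{Q[u],Q[v]\}=\int u^\alpha\big(\Omega^p_{\alpha\beta}v^\beta_p+W_{\alpha\beta}v^\beta\big)dx .
$$

Here $A$ and $\Omega$ are functions of $(k,N)$. The expressions $V$ and $W$ have *degree one*: they are linear forms in $N_p$ and $S_{pq}$ with coefficients depending on $(k,N)$. Skew-symmetry gives $W_{\alpha\beta}+W_{\beta\alpha}=D_p\Omega^p_{\alpha\beta}$. It also gives

$$
E(u,v):=\frac{\delta F(u,v)}{\delta N}=R^p_{\alpha\beta}u^\alpha_pv^\beta-R^p_{\beta\alpha}u^\alpha v^\beta_p+R_{\alpha\beta}u^\alpha v^\beta, \tag{4}
$$

where $R^p_{\alpha\beta}$ is a function of $(k,N)$ and $R_{\alpha\beta}$ has degree one. In particular, the expressions $E(u,e_\beta)$ determine $E$. Moreover, $E=0$ exactly when $\Omega$ and $W$ are $N$-free.

It suffices to impose the Jacobi identity on linear functionals. For triples involving $S$ it holds because no coefficient depends on $Q$. The remaining triples say that $\pi$ is Hamiltonian for each fixed $S$, and that

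$$X_u(\pi)=\ell_{Z_u}\pi+\pi\ell_{Z_u}^*, \tag{5}$$

$$X_uZ_v-X_vZ_u=-\pi E(u,v), \tag{6}$$

$$X_wF(u,v)+X_uF(v,w)+X_vF(w,u)=0. \tag{7}$$

These are the analogues of Vorobiev's equations for coupling Poisson structures [7].

Under the change $Q'=Q-f(k,N)$, with $f[u]=\int u^\alpha f_\alpha\,dx$, the data transform as

$$
Z'_u=Z_u-\pi(u^\alpha\partial_Nf_\alpha),\qquad
F'(u,v)=F(u,v)+X_uf[v]-X_vf[u]+\{f[u],f[v]\}. \tag{8}
$$

Now suppose the $\int N^l\,dx$ are Casimirs. Then $\pi$ annihilates constants and $\int Z_u\,dx=0$. Therefore, as in [1, Lemma 3.2],

$$\pi=g^pD_p,\qquad Z_u=D_p(u^\alpha A^p_\alpha).$$

Skew-symmetry of $\pi$ gives $D_pg^p=0$, that is,

$$g^p=g^p(k),\qquad \partial^p_\alpha g^q=-\partial^q_\alpha g^p. \tag{9}$$

Put $a^p_\alpha=\partial A^p_\alpha/\partial N$. Equation (5) becomes

$$u^\alpha_p\,\partial^p_\alpha g^q\,D_q=D_p\circ u^\alpha\big(a^p_\alpha g^q-g^p(a^q_\alpha)^T\big)D_q.$$

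The coefficient of $u^\alpha_pD_q$ gives

$$a^p_\alpha g^q-g^p(a^q_\alpha)^T=\partial^p_\alpha g^q. \tag{10}$$

Conversely, (10) implies (5), because (9) gives $\partial^p_\alpha g^q\,D_pD_q=0$ and $D_p(\partial^p_\alpha g^q)=0$.

## 3. Four lemmas and the proof of Theorem 1

**Lemma 1.** *If $E=0$, the vector fields $\tau^p_\alpha=\partial^p_\alpha+A^p_\alpha\cdot\partial_N$ commute. If also $V=0$, the bracket splits, and its transversal factor is $\pi$ evaluated at $S=k_0\cdot x$.*

*Proof.* The coefficient of $u^\alpha_pv^\beta_q$ in (6) is $\tau^p_\alpha A^q_\beta-\tau^q_\beta A^p_\alpha=0$. This is the first claim.

By the Frobenius theorem, the $\tau^p_\alpha$ have common first integrals $\bar N(k,N)$ with $\bar N(k_0,N)=N$. If $V=0$, then $X_u\bar N=u^\alpha_p\tau^p_\alpha\bar N=0$. In the coordinates $\bar N$, equation (5) reads $\delta_u\pi=0$, so $\pi$ is independent of $S$.

Since $E=0$, the fields $(S,Q)$ form a phase bracket with $s=0$. By (M1), a change $Q\mapsto Q+q(k)$ removes $F$. This change preserves $\{Q,\bar N\}=0$. ∎

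**Proof of Theorem 1.** The vector field $\partial/\partial S^\alpha$ is invariant under equivalences. In split coordinates it is generated by $\int Q_\alpha\,dx$.

Conversely, suppose the $J_\alpha$ exist. Then $\omega^{\beta\mu}\partial J_\alpha/\partial U^\mu=\delta^\beta_\alpha$, so we may take $Q_\alpha=J_\alpha$. The hypothesis now says $V=0$ and $W=0$. Hence $D_p\Omega^p_{\alpha\beta}=0$, so $\Omega$ is $N$-free. Thus $E=0$ and Lemma 1 applies. ∎

Call an evolutionary field $N_t=Y$ *Poisson* if $Y(\pi)=\ell_Y\pi+\pi\ell_Y^*$. Here $Y$ may depend on $x$ and $S$, and $S$ is held fixed. Every field $\pi\,\delta H/\delta N$ is Poisson.

**Lemma 2.** *Suppose $\det g^1\ne0$ and $b^1=0$. Let $Y$ be Poisson. Then $x^1Y$ is Poisson if and only if $Y$ is $N$-free.*

*Proof.* Since $b^1=0$, we have $(x^1Y)(\pi)=x^1Y(\pi)$. Also $\ell_{x^1Y}=x^1\ell_Y$. So $x^1Y$ is Poisson if and only if $\pi\ell_Y^*$ commutes with $x^1$, that is, contains no $D_1$. If $\ell_Y^*\neq0$ has order $n\ge0$ in $D_1$, then $\pi\ell^*_Y$ has order $n+1$ in $D_1$, because $g^1$ is invertible. ∎

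**Lemma 3.** *Suppose $\pi=g^p(k)D_p$ with $\bigcap_p\ker g^p=0$. If $\pi E$ is $N$-free, so is $E$.*

*Proof.* Fix $\alpha,\beta$ and let $w$ be a scalar test function. The Fréchet derivative of $E(we_\alpha,e_\beta)$ has the form

$$H=wK^pD_p+w_pP^p+wP .$$

By hypothesis $\pi H=0$. The coefficients of $wD_pD_q$ and $w_pD_q$ give

$$g^pK^q+g^qK^p=0,\qquad g^pK^q+g^qP^p=0 .$$

So $g^q(P^p-K^p)=0$ for all $q$, and $P^p=K^p$.

Since $E$ is a variational derivative, $H$ is self-adjoint. This gives $(K^p)^T=-K^p$ and $P^p-(P^p)^T=K^p$. Hence $K^p=P^p=0$. The coefficient of $wD_q$ in $\pi H=0$ now gives $g^qP=0$, so $H=0$. ∎

Given matrices $a^p_\alpha(k)$, define the operators

$$
T_u=D_p\circ u^\alpha a^p_\alpha,\qquad
\mathcal R(u,v)=\delta_uT_v-\delta_vT_u+T_vT_u-T_uT_v,
$$

$$\nabla_u=\delta_u+T_u^*=\delta_u-u^\alpha(a^p_\alpha)^TD_p.$$

Then $[\nabla_u,\nabla_v]=\mathcal R(u,v)^*$.

**Lemma 4.** *Suppose $\mathcal R=0$, and suppose $Z_u-T_uN$ and $E$ are $N$-free. Then there are covectors $h_\alpha(k)$ with $h_\alpha(k_0)=0$ such that $h(u)=u^\alpha h_\alpha$ satisfies*

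$$E(u,v)+\nabla_uh(v)-\nabla_vh(u)=0. \tag{11}$$

*After the change $Q'_\alpha=Q_\alpha-h_\alpha\cdot N$ we have*

$$Z'_u=Z_u-\pi h(u),\qquad E'(u,v)=\frac{\delta}{\delta N}\int h(u)\cdot\pi h(v)\,dx. \tag{12}$$

*Proof.* For an $N$-free covector $\lambda$, we have $\frac{\delta}{\delta N}X_u\int\lambda\cdot N\,dx=\nabla_u\lambda$. So (12) follows from (8) and (11). The functional $F-\int E\cdot N\,dx$ does not depend on $N$, so (7) gives

$$\nabla_wE(u,v)+\nabla_uE(v,w)+\nabla_vE(w,u)=0. \tag{13}$$

For any $h$, let $\tilde E$ be the left side of (11). It satisfies (13), because the $\nabla_u$ commute. It has the form (4), with

$$\tilde R^p_{\alpha\beta}=R^p_{\alpha\beta}+\partial^p_\alpha h_\beta+(a^p_\beta)^Th_\alpha .$$

We impose the radial gauge $z^\alpha_p\tilde R^p_{\alpha\beta}=0$. Along the ray $k=k_0+tz$ this is the linear ODE

$$\dot h_\beta+z^\alpha_p(a^p_\beta)^Th_\alpha=-z^\alpha_pR^p_{\alpha\beta}.$$

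Its solutions with $h=0$ at $t=0$ define a smooth function $h(k)$.

The coefficient of $u^\alpha_pv^\beta_qw^\gamma$ in (13) for $\tilde E$ gives

$$\partial^p_\alpha\tilde R^q_{\beta\gamma}-\partial^q_\beta\tilde R^p_{\alpha\gamma}=(a^q_\gamma)^T\tilde R^p_{\alpha\beta}-(a^p_\gamma)^T\tilde R^q_{\beta\alpha}.$$

Contract with the radial vector and use the gauge condition. For $r^q_{\beta\gamma}(t)=t\tilde R^q_{\beta\gamma}(k_0+tz)$ we obtain

$$\dot r^q_{\beta\gamma}=-z^\alpha_p(a^p_\gamma)^Tr^q_{\beta\alpha},\qquad r(0)=0.$$

Hence all $\tilde R^p_{\alpha\beta}$ vanish.

The coefficient of $w^\gamma_{pq}u^\alpha v^\beta$ in (13) now gives $\partial\tilde R_{\alpha\beta}/\partial S^\gamma_{pq}=0$. Since $\tilde R_{\alpha\beta}$ is $N$-free and has degree one, it vanishes too. ∎

## 4. Proof of Theorem 2

### Necessity

In (a), necessity is part of the definition of splitting.

In (b), let $(\bar Q,\bar N)$ be split coordinates, and let $N(k,\bar N)$ be the Casimir densities. The relation $\{\bar Q,\int N\,dx\}=0$ says $D_p\partial^p_\alpha N=0$. Its $\bar N_p$-terms show that the Jacobian $P=\partial N/\partial\bar N$ is independent of $k$. So $g^p=P\bar g^pP^T$ depends only on $\bar N$. By (9) it also depends only on $k$, so it is constant.

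### Sufficiency

In both cases we start with $\pi$ independent of $S$. We first arrange, by changing $Q$, that

$$Z_u\ \text{ and }\ E\ \text{ are $N$-free}. \tag{14}$$

**Proof of (14) in case (b).** Fix $\alpha$. Stack the $g^p$ into a constant $ds\times s$ matrix $\mathbf g$. Stack the $A^p_\alpha$ into a vector $\mathbf A$, with Jacobian $\mathbf a=\partial\mathbf A/\partial N$. Equation (10) says $\mathbf a\mathbf g^T=\mathbf g\mathbf a^T$.

By joint nondegeneracy, $\mathbf g$ has a constant left inverse $K$. Multiplying by $K^T$ on the right gives $\mathbf a=\mathbf g(K\mathbf a)^T$. Hence $K\mathbf a$ is symmetric, and $K\mathbf A=\partial_Nf_\alpha$ for some $f_\alpha(k,N)$. It follows that $\mathbf A-\mathbf g\,\partial_Nf_\alpha$ is $N$-free.

After the change (8), $Z_u$ is therefore $N$-free. By (6), so is $\pi E$. Lemma 3 gives (14).

**Proof of (14) in case (a).** On fields depending only on $x^1$, the operator $\pi$ is a nondegenerate one-dimensional Dubrovin–Novikov bracket. By [5], such a bracket becomes constant after a point change of $N$. So we may assume $g^1=\eta$ is constant and $b^1=0$.

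Fix $\alpha$, and put $a=\partial A^1_\alpha/\partial N$ and $C=\partial V_\alpha/\partial N_1$. Evaluate (5) at constant $(k,N)$ with $u=w(x^1)e_\alpha$, and apply it to functions of $x^1$. The left side vanishes, and we get

$$w(C\eta-\eta C^T)D_1^2+w'(a\eta+\eta a^T-2\eta C^T)D_1+w''\eta(a-C)^T=0 .$$

Thus $a=C$ and $\eta^{-1}a$ is symmetric, so $A^1_\alpha=\eta\,\partial_Nf_\alpha$ for some $f_\alpha$. After the change (8) we have $A^1_\alpha=0$, and therefore $Z_{x^1u}=x^1Z_u$. Since $\delta_u\pi=0$, equation (5) says that every $Z_u$ is Poisson. By Lemma 2, $Z_u$ is $N$-free.

Now fix $v$. For an expression $Y(u)$ linear in $u$, put

$$Y^\sharp(u)=Y(x^1u)-x^1Y(u).$$

The field $G=\pi E$ is Poisson, and it is $N$-free by (6). By Lemma 2, $G^\sharp$ and $G^{\sharp\sharp}$ also have both properties. Since $[\pi,x^1]=\eta$ and $E^{\sharp\sharp}=0$,

$$G^\sharp=\pi E^\sharp+\eta E,\qquad G^{\sharp\sharp}=2\eta E^\sharp .$$

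So $E^\sharp$ is $N$-free and $\eta E^\sharp$ is Poisson.

The fields $\pi E^\sharp$ and $\pi(x^1E^\sharp)=x^1\pi E^\sharp+\eta E^\sharp$ are generated by functionals linear in $N$, so they are Poisson. Hence $x^1\pi E^\sharp$ is Poisson, and $\pi E^\sharp$ is $N$-free by Lemma 2. Therefore $\eta E=G^\sharp-\pi E^\sharp$ is $N$-free. This proves (14).

**Conclusion in both cases.** Apply Lemma 4 with $T=0$. By (11), $E(u,e_\beta)=-\delta_uh_\beta$. Equation (6) with $v=e_\beta$ then gives

$$\delta_u(V_\beta-\pi h_\beta)=0\quad\text{for all }u .$$

So $V_\beta-\pi h_\beta$ is independent of $S$. At $S=k_0\cdot x$ both terms vanish, because $V_\beta$ is $N$-free of degree one and $h_\beta(k_0)=0$. Hence $V_\beta=\pi h_\beta$.

By (12), $V'=0$. Also $\pi h_\beta=V_\beta$ is $N$-free, so (12) gives $E'(u,e_\beta)=0$, and hence $E'=0$. Lemma 1 completes the proof. ∎

**Remark.** The proof of (M2) in the arXiv version of [1] asserts that $A^1=0$ already forces $E=0$. This can fail when $m\ge2$. Start from a split bracket with $d=m=2$, $s=1$, $\pi=D_1$, and put

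$$N=\bar N+S^1_1S^2_2-S^1_2S^2_1,\qquad Q_1=\bar Q_1-S^2_2N,\qquad Q_2=\bar Q_2+S^1_2N.$$

Then $\int N\,dx$ is a Casimir and $A^1=0$, but (8) gives $E(u,v)=D_2(u^2v^1-u^1v^2)$. Lemma 4 supplies the additional step.

## 5. Proof of Theorem 3

Call a family of symmetric matrices $g^p(k)$ *compatible* if it satisfies (9), $g^1$ is invertible, and (10) holds with

$$a^p_\alpha=(\partial^p_\alpha g^1)(g^1)^{-1}. \tag{15}$$

By (9), $g^1$ and $a^p_\alpha$ are independent of all $k^\beta_1$, and $a^1_\alpha=0$.

### 5.1. The compatible families

**Proposition 5.** *Near $k_0$, the compatible families are exactly the families (1) of admissible tuples. The tuple is recovered by*

$$\eta=g^1(k_0),\qquad B^i=g^i(k_0)\eta^{-1},\qquad L^i_\alpha=a^i_\alpha(k_0). \tag{16}$$

*Proof.* **A compatible family gives an admissible tuple.** The symmetry conditions are immediate. Put $\hat B^p=g^p(g^1)^{-1}$. Since $a^q_\alpha g^1$ is symmetric, (10) reads

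$$(a^p_\alpha\hat B^q-\hat B^pa^q_\alpha)\,g^1=\partial^p_\alpha g^q. \tag{17}$$

Contracting with $\xi_p\xi_q$ and using (9) gives $[\xi_pa^p_\alpha,\xi_q\hat B^q]=0$. By (9), $\partial^1_\beta\hat B^q=-a^q_\beta$. So applying $\partial^1_\beta$ gives $[\xi_pa^p_\alpha,\xi_qa^q_\beta]=0$. Thus (16) is admissible.

**The tuple determines the family.** Applying $\partial^1_\beta$ to (17) gives

$$\partial^p_\alpha\partial^q_\beta g^1=(a^p_\alpha a^q_\beta-a^p_\beta a^q_\alpha)\,g^1 .$$

Together with (10), this expresses all first derivatives of the collection $(g^q,\partial^q_\beta g^1)$ as smooth functions of that collection. By ODE uniqueness along rays from $k_0$, the tuple (16) determines $g$.

**An admissible tuple gives a compatible family.** The coefficients of $\xi_i\theta^i$ commute, so $(\xi_i\theta^i)\wedge(\xi_j\theta^j)=0$ for every $\xi$. Hence

$$\theta^i\wedge\theta^j=-\theta^j\wedge\theta^i. \tag{18}$$

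(This is the familiar exterior-algebra description of Manin matrices [8].)

Let $\Theta=\theta^2\wedge\dots\wedge\theta^d$. The adjoint $M\mapsto\eta M^T\eta^{-1}$ fixes the coefficients of each $\theta^i$. So it sends $\Theta$ to $\theta^d\wedge\dots\wedge\theta^2$ times the sign of the reversing permutation. By (18) this equals $\Theta$. Thus the $g^p$ are symmetric.

When $k=\nabla S$, each $\theta^i$ is an exact form on $\mathbb R^d$. Then $\Theta$ is closed, so $D_pg^p=0$ and (9) holds. Also $g^1(k_0)=\eta$ is invertible.

Write $\theta^i=\Lambda^i_p\,dx^p$. By (18), $\theta^i\wedge\Theta=0$, which says $\Lambda^i_pg^p=0$. Applying $\partial^q_\alpha$ and using (9), we obtain

$$\Lambda^i_pg^p=0,\qquad \Lambda^i_p\,\partial^p_\alpha g^q=L^i_\alpha g^q,\qquad \Lambda^i_pa^p_\alpha=L^i_\alpha . \tag{19}$$

The third identity is the case $q=1$ of the second. At $k_0$, these identities give (16).

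Finally, fix $q,\alpha$ and put

$$\Delta^p=\partial^p_\alpha g^q-a^p_\alpha g^q+g^p(a^q_\alpha)^T.$$

By (19), $\Lambda^i_p\Delta^p=0$. Also $\Delta^1=\partial^1_\alpha g^q+\partial^q_\alpha g^1=0$. The block matrix $(\Lambda^i_j)$ is the identity at $k_0$, so it is invertible nearby. Hence all $\Delta^p$ vanish, which is (10). ∎

### 5.2. The models are Poisson brackets

For (2) we have $Z_u=T_uN$ and $F=0$, with $a^p_\alpha$ given by (15). The operator $\pi$ is skew and $N$-free, hence Hamiltonian. Equation (7) is trivial. Equation (5) follows from (10) and reads

$$\delta_u\pi=T_u\pi+\pi T_u^* .$$

It remains to prove (6), which says $\mathcal R=0$.

Substituting the last identity into $\delta_u\delta_v\pi=\delta_v\delta_u\pi$ gives $\mathcal R\pi+\pi\mathcal R^*=0$. So the field $\mathcal R(u,v)N$ is Poisson for all $u,v$.

Since $a^1_\alpha=0$ and $a^p_\alpha$ is independent of $k_1$, we have $\mathcal R(x^1u,v)=x^1\mathcal R(u,v)$. By Lemma 2, $\mathcal R(u,v)N$ is $N$-free. Hence $\mathcal R=0$.

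The $\int N^l\,dx$ are visibly Casimirs of (2), so the bracket is physical.

### 5.3. Reduction to a model

Take a physical bracket with $\det g^1\neq0$, written in Casimir densities $N$.

Equation (10) with $p=q=1$ shows that $A^1_\alpha=g^1\partial_Nf_\alpha$ for some $f_\alpha$. By (8) we may assume $A^1_\alpha=0$. Equation (10) with $q=1$ then shows that $\partial A^p_\alpha/\partial N$ is given by (15).

So $g$ is compatible and $Z_u-T_uN$ is $N$-free. By Proposition 5, $g$ has the form (1), and by §5.2, $\mathcal R=0$.

By (6), $\pi E$ is therefore $N$-free, and by Lemma 3 so is $E$. Apply Lemma 4. Since $\pi=D_p\circ g^p$ is $N$-free, (12) shows that after the change

$$E=0,\qquad Z_u=D_p\big(u^\alpha(a^p_\alpha N+\gamma^p_\alpha(k))\big)$$

for some functions $\gamma^p_\alpha$.

By Lemma 1 the fields $\tau^p_\alpha$ commute. Their integral manifold through the base point is a graph $N=c(k)$, with $\partial^p_\alpha c=a^p_\alpha c+\gamma^p_\alpha$. Replace $N$ by $N-c(k)$. This preserves $\pi$ and $F$, and it gives

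$$Z_u=T_uN+y(u),\qquad y(u)=u^\alpha D_p(\partial^p_\alpha c).$$

Equation (6) now reads

$$\delta_uy(v)-\delta_vy(u)+T_vy(u)-T_uy(v)=0 .$$

Only the first term contains second derivatives of $u$. Hence $\partial y(v)/\partial S^\alpha_{pq}=0$. Since $y(v)$ is a linear form in the $S^\alpha_{pq}$, it vanishes.

Finally, (M1) removes $F$ without changing $Z_u$ or $\pi$. The result is (2).

### 5.4. Invariants

Suppose two models are equivalent. The Casimir densities of the second are functions $N'(k,N)$ of the variables of the first. The gradient $\lambda=\partial_NN'^l$ satisfies $g^pD_p\lambda=0$.

The $N_1$-terms of this equation give $\partial_N\lambda=0$. The $S_{pq}$-terms give $(\xi_pg^p)\,\xi_q\partial^q_\alpha\lambda=0$ for all $\xi$. Since $\xi_pg^p$ is invertible for generic $\xi$, the covector $\lambda$ is constant.

Thus $N'=CN+c(k)$ with $C$ constant, and $g'^p=Cg^pC^T$. By (16), the two tuples are related as stated. Conversely, $N'=CN$ realizes that relation.

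If $L=0$, then $g$ is constant and (2) is already split. If (2) splits, then $g$ is constant by the necessity argument in §4, and so $L=0$. ∎

## 6. Proof of Theorem 4

Let $\langle\cdot\rangle$ denote the mean over $\mathbb T^m$, after substituting $\Phi$ for the fields $\varphi$ and $k^\alpha_q\,\partial/\partial\vartheta^\alpha$ for $D_q$, where $\vartheta\in\mathbb T^m$. Fix $l,l'$ and write, with multi-indices $I$,

$$\{c^l(x),c^{l'}(y)\}=\sum_I w_I\,D^I\delta(x-y).$$

By [1, Lemmas 3.1 and 3.2] and the averaging formula of [1], the $N^l=\langle c^l\rangle$ are Casimir densities forming part of an adapted coordinate system, and

$$(g^p)^{ll'}=\langle w_{(p)}\rangle,$$

where $w_{(p)}$ is the coefficient of $D_p\delta$.

Both $\int c^{l'}dx$ and $\int c^l\,dx$ are Casimirs of the original bracket. Hence $w_\emptyset=0$ and $\sum_I(-D)^Iw_I=0$ on all jets over $\mathcal O$. The second identity has the form $D_pj^p=0$, where $j^p-w_{(p)}$ is a total divergence.

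It follows that $j^p=D_q(x^pj^q)$ is itself a total divergence. So the Euler–Lagrange expression $\mathcal E(w_{(p)})$ vanishes identically.

For any smooth homotopy $\Phi_t:\mathbb T^m\to\mathcal O$ and fixed $k$, integration by parts on the torus gives

$$\frac{d}{dt}\langle w_{(p)}\rangle=\big\langle\mathcal E(w_{(p)})\cdot\dot\Phi_t\big\rangle=0 .$$

Near the base point, all tori of the family are homotopic to one constant map $\varphi_0$. Therefore $(g^p)^{ll'}=w_{(p)}(\varphi_0,0,0,\dots)$ is constant. The last assertion follows from Theorem 2(b). ∎

## 7. Sharpness

By Theorem 1 and (8), splitting requires

$$V_\alpha=\pi\,\partial_Nf_\alpha\quad\text{for some }f_\alpha(k,N). \tag{20}$$

**Joint nondegeneracy is optimal in Theorem 2(b).** Let $d,s\ge2$, and let $g^p$ be *any* constant symmetric matrices with a common kernel vector $\lambda\neq0$. The tuples $(g^p\mu)_p$, $\mu\in\mathbb R^s$, form a subspace of $(\lambda^\perp)^d$ of dimension at most $s-1<d(s-1)$. Choose $(c^p)\in(\lambda^\perp)^d$ outside this subspace, and put

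$$\pi=g^pD_p,\qquad Z_u=c^pD_p(u^1\,\lambda\cdot N),\qquad F=0 .$$

Equation (10) holds because $\lambda^Tg^q=0$. Equation (6) holds because $\lambda\cdot Z_u=0$. So this is a simple phase bracket.

The $N_p$-terms of (20) would give $c^p\lambda^T=g^p\,\partial_N^2f_1$ for all $p$, contrary to the choice of $c^p$. Hence, for $d,s\ge2$, all simple brackets with given matrices $g^p$ split if and only if $\bigcap_p\ker g^p=0$.

**Joint nondegeneracy does not suffice in Theorem 2(a).** Take $d=2$, $m=1$, and the acoustic bracket of §1.1 on $N=(\rho,\mu^1,\mu^2)$. Let $\varpi=D_1\mu^2-D_2\mu^1$, and put

$$Z_u=(u\varpi,0,0),\qquad F=0.$$

Then $\ell_{Z_u}\pi=0$ and $X_uZ_v=0$, so (5)–(7) hold. Equation (20) would give $\varpi=D_p(\partial f/\partial\mu^p)$. This forces $\partial^2f/\partial\mu^1\partial\mu^2$ to equal both $1$ and $-1$, so the bracket does not split.

**The topological hypothesis in Theorem 4 cannot be dropped.** Regard the bracket with data (3) as an original bracket, with $S\in\mathbb R/2\pi\mathbb Z$. Its target is $S^1\times\mathbb R^3\cong(\mathbb R^2\setminus 0)\times\mathbb R^2$. The Hamiltonian $\frac12\int Q^2dx$ gives

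$$S_t=Q,\qquad Q_t=0,\qquad N^1_t=D_2(QN^2),\qquad N^2_t=0 .$$

Consider the solutions $S=k\cdot x+Qt+\vartheta_0$ with $Q,N$ constant and $Qk_1\ne0$. They satisfy the requirements of [1]:

- The linearized travelling-wave operator is invertible on every nonzero Fourier mode, and it has corank $3=m+s$ on constants.
- Since $\det(k_pg^p)=-k_1^2\neq0$, the annihilators are exactly the combinations of $\int N^1dx$ and $\int N^2dx$.
- These two functionals and $\int Q\,dx$ form a minimal set of commuting integrals.

All coefficients of the bracket are constant on each solution, so averaging returns the same bracket. By Theorem 3, it is neither simple nor split.
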